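\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\att}{\mathsf{a}}
\newcommand{\Att}{\mathsf{A}}
\newcommand{\T}{\widehat{\mathbb{T}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}

\title[DT invariants of gauge theory quivers]{Donaldson--Thomas invariants of \\ gauge theory quivers at weak coupling}
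\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BPS states of a four-dimensional $\mathcal{N}=2$ gauge theory are expected to be counted by the Donaldson--Thomas invariants of a quiver built from its simple monopoles and dyons.
If this is so, then at weak coupling the invariants of zero magnetic charge must reproduce the fields of the Lagrangian; in particular, there must be exactly one vector multiplet for each positive root.
We prove this prediction for every semisimple Lie algebra, and give a product formula for the whole refined generating series.
More generally, we compute the cluster Donaldson--Thomas series of the quiver obtained by coupling any symmetrisable Kac--Moody algebra to any matter quiver.
The proof uses no explicit potential: it obtains the action of the Weyl group from a polynomiality property along the Kronecker subquivers.
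\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Seiberg and Witten found that the BPS spectrum of pure $\mathcal{N}=2$ Yang--Mills theory with gauge group $\mathrm{SU}(2)$ takes two forms \cite{sw}.
At strong coupling it consists of a monopole and a dyon, whilst at weak coupling it consists of two infinite towers of dyons and a vector multiplet, the W-boson.
In the Donaldson--Thomas (DT) theory of Kontsevich and Soibelman \cite{ks08}, these spectra become two factorisations of the generating series of the Kronecker quiver.
The W-boson, which is a fundamental field of the theory, appears as a bound state of the two vertices.

Quivers playing the same role for other gauge groups were proposed by Fiol \cite{fiol}, by Alim, Cecotti, C\'ordova, Espahbodi, Rastogi, and Vafa \cite{acc}, and, in the non-simply-laced case, by Cecotti and Del Zotto \cite{cdz}.
They contain one Kronecker quiver for each simple root.
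It is proposed in \cite{acc} that matter in an irreducible representation be included by adding one further vertex, with arrows determined by the highest weight.
The basic prediction about these quivers is that the remaining fields also appear as bound states.
That is, at weak coupling the states of zero magnetic charge should be one vector multiplet for each positive root, one hypermultiplet for each weight of the matter, and nothing else.

Cecotti formulated this prediction in terms of the `light category' of representations of the quiver with potential \cite{cecotti}.
In the simply-laced case, he described the light category of the standard potential using preprojective algebras fibred over $\mathbb{P}^1$.
The invariants for that potential can then be extracted from work of Mozgovoy \cite{mozgovoy}; type~$A$ was also studied by geometric engineering in \cite{cdmms}.
For the non-simply-laced groups, the prediction was argued for in \cite{cdz} by analysing the light categories of particular potentials.
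We are not aware of a computation of the DT invariants in that case, or for general matter.

The usual way to compute a generating series without knowing the potential is to find a maximal green sequence, which writes the series as a finite product \cite{keller}.
Such sequences need not exist here.
For instance, the exceptional quiver $X_7$ of Derksen and Owen \cite{do} is a gauge theory quiver, and has none \cite{seven}.
Nor is the light category given by a full subquiver, as are the decoupling limits studied in \cite{dzm}.
The goal of this paper is to compute the generating series of all of these quivers by a single argument.

\textbf{Results.}
Let $\g$ be a Lie algebra with simple roots $\alpha_i$, $i \in I$, whose squared lengths are proportional to positive integers $d_i$.
The quiver $Q_{\g}$ has two vertices for each $i$, with dimension vectors $a_i$ and $b_i$ (Construction~\ref{const:quiver}).
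We write $\delta_i = a_i+b_i$ and $\gamma_{i,k} = a_i + k\delta_i$, and we write $\delta_\alpha = \sum_i k_i\delta_i$ when $\alpha = \sum_i k_i\alpha_i$.
We denote by $\E(d)$ and $\V(d)$ the generating series of a hypermultiplet and a vector multiplet of class~$d$ (Section~\ref{sect:tori}).
Finally, we set
\begin{equation}\label{eq:dyons}
D_+ = \prod_{i\in I,\ k\geqslant 0} \E(\gamma_{i,k}), \qquad D_- = \prod_{i\in I,\ k<0}\E(-\gamma_{i,k}),
\end{equation}
where in both products $kd_i$ increases from left to right.
Factors with equal values of $kd_i$ commute.

Every quiver without loops or two-cycles has a \emph{cluster DT series}, which is the series of its quantum cluster scattering diagram and needs no choice of potential (Definition~\ref{def:cluster}).

\begin{theorem}[Section~\ref{sect:pure}]\label{thm:pure}
Let $\g$ be a finite-dimensional semisimple Lie algebra with positive roots~$\Phi^+$.
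Then the cluster DT series of $Q_{\g}$ is
\[
D_+ \cdot \prod_{\alpha\in\Phi^+}\V(\delta_\alpha)\cdot D_-,
\]
and so is the DT series of any non-degenerate polynomial potential on $Q_{\g}$.
In particular, at weak coupling the refined DT invariant of a class of zero magnetic charge is $q^{1/2}+q^{-1/2}$ if the class is $\delta_\alpha$ for some $\alpha \in \Phi^+$, and is zero otherwise.
\end{theorem}

Our second theorem allows matter, which may itself be interacting.
Let $M$ be any quiver without loops or two-cycles, with a dominant integral weight $\lambda_f$ attached to each vertex~$f$.
Coupling $M$ to $Q_{\g}$ gives a quiver $Q_{\g,M}$.
The \emph{ungauged quiver} $\widetilde M$ has a vertex $(f,\mu)$ for each vertex $f$ of $M$ and each $\mu$ in the Weyl group orbit of $\lambda_f$.
It has as many arrows $(f,\mu)\to(f',\mu')$ as $M$ has arrows $f\to f'$.

\begin{theorem}[Section~\ref{sect:matter}]\label{thm:matter}
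Let $\g$ be a symmetrisable Kac--Moody algebra with positive real roots~$\Phi^+$.
Then the cluster DT series of $Q_{\g,M}$ is
\[
D_+\cdot\prod_{\alpha\in\Phi^+}\V(\delta_\alpha)\cdot \pi\bigl(S_{\widetilde M}\bigr)\cdot D_-.
\]
Here $S_{\widetilde M}$ is the cluster DT series of $\widetilde M$, and $\pi$ sends the vertex $(f,\mu)$ to the class $e_f+\delta_{\lambda_f-\mu}$.
\end{theorem}

If $M$ has no arrows, then $\pi(S_{\widetilde M})$ is a product of hypermultiplets, one for each extremal weight.
Hence, for the cluster DT series, a single vertex produces the whole irreducible representation precisely when that representation is minuscule or trivial.
Any other representation is obtained by using one vertex for each dominant weight, counted with multiplicity (Corollary~\ref{cor:reps}).
Some examples are collected in Table~\ref{table}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
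\begin{tabular}{|c|c|c|c|}
\hline
Gauge algebra & Matter & Quiver & Factor between $D_+$ and $D_-$\\
\hline
$\mathfrak{sl}_2$ & none & Kronecker & $\V(\delta)$\\
\hline
$\g$ & none & $Q_{\g}$ & $\prod_{\alpha \in \Phi^+}\V(\delta_\alpha)$\\
\hline
$\mathfrak{sl}_2$ & $\lambda_f = 2$ & Markov & $\V(\delta)\E(e_f)\E(e_f+2\delta)$\\
\hline
$\mathfrak{sl}_2^{\oplus 3}$ & $\lambda_f=(1,1,1)$ & $X_7$ & $\prod_{i}\V(\delta_i)\prod_{J\subseteq\{1,2,3\}}\E\bigl(e_f+\sum_{j\in J}\delta_j\bigr)$\\
\hline
\end{tabular}
\medskip
\caption{Some gauge theory quivers and their cluster DT series.}\label{table}
\end{table}

In the presence of matter, the DT series can depend on the potential.
Theorem~\ref{thm:general} shows that it does so only through the attractor invariants of antidominant electric classes.
We do not compute these for particular potentials, and we do not treat half-hypermultiplets.

The proof has three steps.
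We first remove the factors $D_\pm$ using two infinite sequences of mutations.
For $Q_{\g}$, these are the forwards and backwards evolutions of the $Q$-system, in the cluster form found by Di Francesco and Kedem \cite{dfk}.
We then show that the remaining series is symmetric under each simple reflection, because otherwise a certain polynomial would have infinitely many terms.
This step uses the well-known conserved quantity of the Kronecker quiver, which is the Wilson line of \cite{gmn}.
Finally, we move each class to the antidominant chamber, where its invariant turns out to be an attractor invariant of the original quiver.

\textbf{Organisation.}
Section~\ref{sect:dt} gives the background on DT series and states the results which we take from the literature.
The quivers are constructed in Section~\ref{sect:quivers}.
We remove the dyons in Section~\ref{sect:dyons} and prove the Weyl symmetry in Section~\ref{sect:weyl}.
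Section~\ref{sect:main} contains the proofs of the main theorems, along with their consequences.

\section{Donaldson--Thomas series}\label{sect:dt}

\subsection{Quantum tori}\label{sect:tori}

Let $N$ be a lattice with an integral skew-symmetric form $\pair{-}{-}$.
A \emph{seed} is a basis $\s$ of $N$, and its \emph{cone} $C(\s)$ is the monoid which it generates.
The quiver of $\s$ has vertex set $\s$ and $[\pair{e'}{e}]_+$ arrows $e\to e'$, where $[r]_+=\max(r,0)$.

Let $K=\mathbb{Q}(q^{1/2})$.
We write $\T(\s)$ for the ring of formal series $\sum_{d\in C(\s)}c_dx^d$ with $c_d \in K$, where
\[
x^dx^{d'}=q^{\pair{d}{d'}/2}x^{d+d'}.
\]
The series with constant term $1$ form a group $G(\s)$.
The \emph{support} of $g\in G(\s)$ is the set of non-zero $d$ for which $x^d$ occurs in~$g$.
Given a homomorphism $\theta\colon N\to\mathbb{R}$, induction on degree shows that there is a unique factorisation
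\begin{equation}\label{eq:hn}
g=g^\theta_+\,g^\theta_0\,g^\theta_-
\end{equation}
in $G(\s)$ whose factors are supported on $\theta>0$, $\theta=0$, and $\theta<0$ respectively.
When $g$ is the DT series of a quiver with potential, $g_0^\theta$ is the series of $\theta$-semistable modules.

For non-zero $d\in C(\s)$, we define
\[
\E(d)=\prod_{k\geqslant0}\bigl(1+q^{k+1/2}x^d\bigr)^{-1},\qquad
\V(d)=\prod_{k\geqslant0}\bigl(1-q^kx^d\bigr)\bigl(1-q^{k+1}x^d\bigr).
\]
These are power series in $x^d$ with coefficients in~$K$.
A factor $\E(d)$ in a series of semistable modules contributes $1$ to the refined DT invariant $\Omega(d)$, and is called a \emph{hypermultiplet}.
A factor $\V(d)$ contributes $q^{1/2}+q^{-1/2}$, and is called a \emph{vector multiplet}.
The numerical invariants are obtained by setting $q^{1/2}=-1$.

If $r=\pair{n}{d}$, then $x^nx^d=q^rx^dx^n$, and so
\begin{equation}\label{eq:conj}
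\E(d)^{-1}x^n\E(d)=
\begin{cases}
\prod_{j=1}^{r}(1+q^{j-1/2}x^d)\cdot x^n & \text{if } r\geqslant0,\\[2pt]
\prod_{j=1}^{-r}(1+q^{1/2-j}x^d)^{-1}\cdot x^n & \text{if } r\leqslant0.
\end{cases}
\end{equation}
We will use the wall-crossing formula for the Kronecker quiver.

\begin{proposition}[{\cite{ks08,dgs,keller}}]\label{prop:kronecker}
If $\pair{b}{a}=2$ and $\delta=a+b$, then
\[
\E(b)\E(a)=\E(a)\E(a+\delta)\E(a+2\delta)\cdots\V(\delta)\cdots\E(b+2\delta)\E(b+\delta)\E(b).
\]
\end{proposition}

\subsection{Attractor invariants}

For $n\in N$, let $\theta_n=\pair{-}{n}$.
Given $g\in G(\s)$, the \emph{attractor invariant} $\att_g(n)$ is the coefficient of $x^n$ in $\log g_0^{\theta_n}$.
It is zero unless $n\in C(\s)\setminus\{0\}$.
We write $\Att(g)=\sum_n\att_g(n)x^n$.
These are the initial data of Kontsevich and Soibelman \cite[Section~3.3]{ks14}.
Note that $\att_g(n)$ is the coefficient of $x^n$ in $g$ plus a polynomial in coefficients of smaller degree.
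Hence $g$ is determined by $\Att(g)$, which may be any series without constant term.

\begin{definition}\label{def:cluster}
The \emph{cluster DT series} of $\s$ is the unique $S_{\s}\in G(\s)$ with $\Att(S_{\s})=\sum_{e\in\s}\log\E(e)$.
\end{definition}

\begin{lemma}\label{lem:att}
Let $g,h\in G(\s)$.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item\label{op:add} If $g$ and $h$ are supported on $\ker\theta_n$, then $\att_{gh}(n)=\att_g(n)+\att_h(n)$.
\item\label{op:central} Suppose that $g$ and $h$ are supported on a sublattice $N'$, and that the support of $h$ pairs trivially with $N'$. Then $\Att(hg)=\log h+\Att(g)$.
\item\label{op:push} Let $\pi\colon\widetilde N\to N$ be a homomorphism which preserves the forms and sends a seed $\widetilde\s$ into $C(\s)\setminus\{0\}$. Then $\Att(\pi(\widetilde g))=\pi(\Att(\widetilde g))$ for all $\widetilde g\in G(\widetilde\s)$.
\end{enumerate}
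\end{lemma}
\begin{proof}
If $d+d'=n$ and $d\in\ker\theta_n$, then $\pair{d}{d'}=0$.
Hence $x^n$ does not occur in any commutator of series supported on $\ker\theta_n$, and \ref{op:add} follows from the Baker--Campbell--Hausdorff formula.

In \ref{op:central}, both sides are supported on $N'$.
For $n\in N'$, we have that $(hg)_0^{\theta_n}=hg_0^{\theta_n}$, and these two factors commute.

In \ref{op:push}, the map $\pi$ induces a ring homomorphism $\T(\widetilde\s)\to\T(\s)$.
This sends the factorisation \eqref{eq:hn} for $\theta_n\circ\pi$ to the factorisation for $\theta_n$.
The claim follows, since $\theta_n\circ\pi=\theta_{\widetilde n}$ whenever $\pi(\widetilde n)=n$.
\end{proof}

\subsection{Mutation}

Let $c\in\s$.
The \emph{left mutation} of $\s$ at $c$ replaces $c$ by $-c$, and replaces each other $e\in\s$ by $e+[\pair{e}{c}]_+c$.
The \emph{right mutation} uses $e+[\pair{c}{e}]_+c$ instead.
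Left mutation at $c$ is undone by right mutation at~$-c$.

The following is the mutation invariance of the quantum cluster scattering diagram, written in terms of the product along a path from the positive chamber to the negative chamber.

\begin{theorem}[{\cite[Section~4]{dm}, quantising \cite[Theorem~1.24]{ghkk}; see also \cite{mou}}]\label{thm:mutation}
If $\s'$ is the left mutation of $\s$ at $c$, then
\[
\E(c)^{-1}S_{\s}=S_{\s'}\E(-c)^{-1},
\]
where the two sides are computed in $\T(\s)$ and $\T(\s')$ respectively.
In particular, both are supported on $C(\s)\cap C(\s')$.
\end{theorem}

We isolate the consequence of this which we shall need, since it also holds for quivers with potential.

\begin{definition}\label{def:admissible}
A \emph{left green sequence} is a sequence of seeds $\s=\s_0,\s_1,\dots,\s_r$, in which $\s_j$ is the left mutation of $\s_{j-1}$ at a vector $c_j$, such that
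\[
c_j\in C(\s_0)\quad\text{and}\quad -c_j\in C(\s_k)\qquad\text{for }1\leqslant j\leqslant k\leqslant r.
\]
\emph{Right green sequences} are defined in the same way using right mutations.
We call $g\in G(\s)$ \emph{admissible} if the following hold.
\begin{enumerate}
\item For each left green sequence, $\E(c_r)^{-1}\cdots\E(c_1)^{-1}g$ is supported on $C(\s_r)$.
\item For each right green sequence, $g\,\E(c_1)^{-1}\cdots\E(c_r)^{-1}$ is supported on $C(\s_r)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cluster_adm}
The cluster DT series $S_{\s}$ is admissible.
\end{proposition}
\begin{proof}
Given a left green sequence, let $R_j=\E(c_j)^{-1}\cdots\E(c_1)^{-1}S_{\s}$ and $P_j=\E(-c_1)\cdots\E(-c_j)$.
We show by induction that $R_j$ is supported on $C(\s_0)\cap C(\s_j)$ and that $S_{\s_j}=R_jP_j$.

Assume this for~$j$.
Since $c_{j+1}$ lies in $C(\s_0)\cap C(\s_j)$, so does the support of $R_{j+1}$.
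By Theorem~\ref{thm:mutation}, we have that
\[
R_{j+1}P_j=\E(c_{j+1})^{-1}S_{\s_j}=S_{\s_{j+1}}\E(-c_{j+1})^{-1}.
\]
This series and $P_j$ are both supported on $C(\s_j)\cap C(\s_{j+1})$.
Hence so is $R_{j+1}$, and $S_{\s_{j+1}}=R_{j+1}P_{j+1}$.
For right green sequences, one reads Theorem~\ref{thm:mutation} backwards and reverses all products.
\end{proof}

Now let $W$ be a polynomial potential on the quiver of $\s$.
Its \emph{DT series} is the refined generating series of nilpotent modules over the Jacobian algebra, normalised so that a single vertex $e$ has series $\E(e)$.

\begin{theorem}[{\cite{nagao,efimov,davison}}]\label{thm:qp}
If $W$ is non-degenerate along a green sequence, in the sense of \cite{dwz}, then its DT series satisfies the condition of Definition~\ref{def:admissible} for that sequence.
In particular, the DT series of a non-degenerate polynomial potential is admissible.
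\end{theorem}

Indeed, a left green sequence determines a torsion pair in the module category.
The torsion class has series $\E(c_1)\cdots\E(c_r)$, and the torsion-free class lies in a heart whose simple objects have classes $\s_r$.
The statement for right green sequences is dual.
This is the only fact about potentials which we use in the proofs.

\section{Gauge theory quivers}\label{sect:quivers}

\subsection{Construction}

Let $\g$ be a symmetrisable Kac--Moody algebra with linearly independent simple roots $\alpha_i$ and simple coroots $h_i$, for $i\in I$.
We write $\mathsf{W}$ for the Weyl group and $\Phi^+$ for the positive real roots.
Choose positive integers $d_i$ such that
\[
\beta_{ij}:=\alpha_i(h_j)/d_i
\]
is symmetric in $i$ and $j$.
Then $\beta_{ii}=2/d_i$, and $\beta_{ij}\leqslant0$ for $i\neq j$.
Let $M$ be a finite quiver without loops or two-cycles, with a dominant integral weight $\lambda_f$ at each vertex~$f$.

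\begin{construction}\label{const:quiver}
Let $N$ be the lattice with basis given by symbols $a_i$ and $\delta_i$ for $i\in I$, and $e_f$ for the vertices $f$ of~$M$.
The \emph{electric lattice} $N_0$ is the span of the $\delta_i$ and the $e_f$.
We define the \emph{weight} of an electric class by extending $\wt(\delta_i)=\alpha_i$ and $\wt(e_f)=-\lambda_f$ linearly.
The form on $N$ is given by
\[
\pair{a_i}{a_j}=0,\qquad \pair{n}{a_j}=\wt(n)(h_j),\qquad \pair{\delta_i}{n}=0\qquad\text{for }n\in N_0,
\]
and by requiring that the vectors $e_f$ have quiver~$M$.
Setting $b_i=\delta_i-a_i$, we let $\s$ be the seed consisting of the $a_i$, $b_i$, and $e_f$.
Its quiver is $Q_{\g,M}$, which we write as $Q_{\g}$ if $M$ is empty.
\end{construction}

Explicitly, in addition to the arrows of $M$, the quiver has
\begin{itemize}
\item two arrows $a_i\to b_i$;
\item $-\alpha_i(h_j)$ arrows $b_i\to a_j$ and $[\alpha_i(h_j)-\alpha_j(h_i)]_+$ arrows $b_i\to b_j$, for $i\neq j$;
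\item $\lambda_f(h_i)$ arrows $b_i\to e_f$ and the same number of arrows $e_f\to a_i$.
\end{itemize}
Physically, $a_i$ and $b_i$ are the charges of a simple monopole and a simple dyon, and the form is the Dirac pairing.

\subsection{Magnetic charges and the Weyl group}\label{sect:weyl_action}

The \emph{magnetic charge} $m_i(d)$ is the coefficient of $a_i$ when $d$ is written in terms of the $a_j$, $\delta_j$, and $e_f$.
Thus $m_i(a_i)=1$ and $m_i(b_i)=-1$, and $N_0$ is the common kernel of the $m_i$.
The monoid $C_0:=C(\s)\cap N_0$ is generated by the $\delta_i$ and the $e_f$.
A \emph{weak coupling stability condition} is a homomorphism $\theta=\sum_i t_im_i$ with all $t_i>0$.

The Weyl group acts on $N_0$ by
\[
s_i(n)=n-\pair{n}{a_i}\delta_i.
\]
Indeed, $\wt$ is injective on each coset of $\sum_i\mathbb{Z}\delta_i$, and intertwines these maps with the simple reflections.
The action preserves the form on $N_0$, and we have that
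\begin{equation}\label{eq:action}
s_i(\delta_\alpha)=\delta_{s_i\alpha},\qquad s_i(e_f+\delta_{\lambda_f-\mu})=e_f+\delta_{\lambda_f-s_i\mu}.
\end{equation}
We call $n\in N_0$ \emph{antidominant} if $\pair{n}{a_i}\leqslant0$ for all~$i$.
In this case, $n$ is the only antidominant element of its orbit, and $\mathsf{W}n\subseteq n+\sum_i\mathbb{N}\delta_i$, by \cite[Proposition~3.12]{kac}.

\section{Removing the dyons}\label{sect:dyons}

In this section, we show that all magnetically charged states at weak coupling are accounted for by the products \eqref{eq:dyons}.
The classes $\gamma_{i,k}=a_i+k\delta_i$ satisfy
\begin{equation}\label{eq:pairing}
\pair{\gamma_{j,l}}{\gamma_{i,k}}=\beta_{ij}(ld_j-kd_i),\qquad \pair{e_f}{\gamma_{i,k}}=-\lambda_f(h_i).
\end{equation}
For $\mathbf{k}=(k_i)\in\mathbb{Z}^I$, let $\s(\mathbf{k})$ be the seed consisting of the vectors $\gamma_{i,k_i}$, $-\gamma_{i,k_i-1}$, and $e_f$.
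We call $\mathbf{k}$ \emph{balanced} if $(k_j-1)d_j\leqslant k_id_i$ for all $i$ and $j$.
Note that $\mathbf{0}$ is balanced, and that $\s(\mathbf{0})=\s$.
We write $\epsilon_i$ for the standard basis vectors of $\mathbb{Z}^I$.

\begin{lemma}\label{lem:qsystem}
Let $\mathbf{k}$ be balanced.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item\label{op:left} If $i$ minimises $k_id_i$, then $\mathbf{k}+\epsilon_i$ is balanced, and $\s(\mathbf{k}+\epsilon_i)$ is the left mutation of $\s(\mathbf{k})$ at $\gamma_{i,k_i}$.
\item\label{op:right} If $i$ maximises $(k_i-1)d_i$, then $\mathbf{k}-\epsilon_i$ is balanced, and $\s(\mathbf{k}-\epsilon_i)$ is the right mutation of $\s(\mathbf{k})$ at $-\gamma_{i,k_i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the new vector is balanced by the choice of~$i$.
For \ref{op:left}, let $c=\gamma_{i,k_i}$.
If $j\neq i$, then \eqref{eq:pairing} gives
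\[
\pair{\gamma_{j,k_j}}{c}=\beta_{ij}(k_jd_j-k_id_i)\leqslant0,\qquad
\pair{-\gamma_{j,k_j-1}}{c}=\beta_{ij}\bigl(k_id_i-(k_j-1)d_j\bigr)\leqslant0.
\]
We also have that $\pair{e_f}{c}\leqslant0$, since $\lambda_f$ is dominant.
Hence the mutation fixes all of these vectors.
The remaining vector $-\gamma_{i,k_i-1}$ has pairing $2$ with $c$, and so is replaced by $2\gamma_{i,k_i}-\gamma_{i,k_i-1}=\gamma_{i,k_i+1}$.

For \ref{op:right}, the hypothesis of \ref{op:left} holds for $\mathbf{k}-\epsilon_i$ and $i$, and we invert the resulting mutation.
\end{proof}

\begin{proposition}\label{prop:dyons}
Let $g\in G(\s)$ be admissible.
Then $g=D_+LD_-$ for a series $L$ supported on $C_0$.
Moreover, $L=g_0^\theta$ for every weak coupling stability condition $\theta$.
\end{proposition}
\begin{proof}
We have that
\begin{equation}\label{eq:coords}
ma_i+p\delta_i=\bigl(p-(k-1)m\bigr)\gamma_{i,k}+(p-km)(-\gamma_{i,k-1}).
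\end{equation}
Hence $C(\s(\mathbf{k}))$ contains $\gamma_{i,l}$ for $l\geqslant k_i$, and contains $-\gamma_{i,l}$ for $l<k_i$.
It follows that iterating Lemma~\ref{lem:qsystem}\ref{op:left} from $\mathbf{k}=\mathbf{0}$ gives arbitrarily long left green sequences.
Their vectors $c_j$ are the $\gamma_{i,k}$ with $k\geqslant0$, in increasing order of $kd_i$, and every $k_i$ tends to infinity along them.

Let $d$ lie in the support of $D_+^{-1}g$.
The coefficient of $x^d$ involves only finitely many factors of $D_+$.
By admissibility, we therefore have that $d\in C(\s(\mathbf{k}))$ for all $\mathbf{k}$ far enough along the sequence.
Letting $k\to\infty$ in \eqref{eq:coords}, we obtain that $m_i(d)\leqslant0$ for all~$i$.
The same inequalities hold on the support of $D_-$, and hence on the support of $L:=D_+^{-1}gD_-^{-1}$.

Similarly, iterating Lemma~\ref{lem:qsystem}\ref{op:right} gives right green sequences along which every $k_i$ tends to $-\infty$.
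These show that $m_i\geqslant0$ on the support of $gD_-^{-1}$, and hence on the support of~$L$.
Thus $L$ is supported on $C_0$.
The last claim follows from the uniqueness of \eqref{eq:hn}.
\end{proof}

Following the terminology of \cite{cecotti}, we call $L$ the \emph{light series} of~$g$.

\section{Weyl symmetry of the light series}\label{sect:weyl}

Throughout this section, $g$ is an admissible series with light series~$L$.
We fix $i\in I$, write $a$, $b$, and $\delta$ for $a_i$, $b_i$, and $\delta_i$, and set
\[
P_+=\E(a)\E(a+\delta)\E(a+2\delta)\cdots,\qquad P_-=\cdots\E(b+2\delta)\E(b+\delta)\E(b).
\]

\subsection{A calculation for the Kronecker quiver}

The form is integral on the lattice $\mathbb{Z}b+\mathbb{Z}\frac{\delta}{2}$, which contains~$a$.
We work in the ring of series on this lattice whose coordinates with respect to $a$ and $b$ are bounded below, and we write $\tau=x^{\delta/2}$.

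\begin{lemma}\label{lem:symmetric}
Let $\phi\in K((\tau))$.
Then $P_-^{-1}\phi P_-$ has finitely many terms if and only if $\phi\in K[\tau+\tau^{-1}]$.
\end{lemma}
\begin{proof}
Let $H_k=\tau+\tau^{-1}+x^{b+(k-1/2)\delta}$.
Writing $y=x^{b+k\delta}$ and noting that $\pair{\delta/2}{b+k\delta}=-1$, we have that
\[
H_{k+1}=\tau^{-1}+(1+q^{-1/2}y)\tau,\qquad H_k=(1+q^{1/2}y)\tau^{-1}+\tau.
\]
Hence \eqref{eq:conj} gives $\E(b+k\delta)^{-1}H_{k+1}\E(b+k\delta)=H_k$.
Composing these identities and letting $k\to\infty$, we obtain that
\[
P_-^{-1}(\tau+\tau^{-1})P_-=H_0.
\]
Since $H_0$ has three terms, this proves one direction.

For the converse, we subtract an element of $K[\tau+\tau^{-1}]$ from $\phi$, and so assume that $\phi\in\tau K[[\tau]]$.
We must show that $\phi=0$.
If not, let its lowest term be $c\tau^r$, where $r\geqslant1$.
Apart from $\E(b)$, every factor of $P_-$ is supported on classes with positive $a$-coordinate.
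The part of $P_-^{-1}\phi P_-$ with smallest $a$-coordinate is therefore
\[
c\,\E(b)^{-1}\tau^r\E(b)=c\prod_{j=1}^{r}(1+q^{1/2-j}x^b)^{-1}\cdot\tau^r.
\]
This has infinitely many terms, which is a contradiction.
\end{proof}

\subsection{Polynomiality}

The \emph{outer degree} of $d\in N$ is the tuple of its coordinates with respect to the vectors of $\s$ other than $a$ and~$b$.
Let $\mathcal{P}\subset G(\s)$ be the subgroup of series which are equal to $1$ in outer degree zero and have finitely many terms in each outer degree.

\begin{lemma}\label{lem:poly}
The series $X=\E(a)^{-1}\E(b)^{-1}g$ lies in $\mathcal{P}$.
\end{lemma}
\begin{proof}
Since $\pair{b}{a}=2$, left mutation at $b$ fixes $a$, and the subsequent left mutation at $a$ fixes $-b$.
These two mutations form a left green sequence.
The resulting seed consists of $-a$, $-b$, and one vector in $e+\mathbb{N}a+\mathbb{N}b$ for each other $e\in\s$.
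In its cone, the $a$- and $b$-coordinates of a class are bounded above by linear functions of its outer degree.
In $C(\s)$ they are non-negative.
The result follows, since $X$ is supported on both cones.
\end{proof}

\begin{proposition}\label{prop:weyl}
The series $Y=\V(\delta)^{-1}L$ lies in $\mathcal{P}$, and the coefficients of $x^n$ and $x^{s_i(n)}$ in $Y$ agree for all $n\in N_0$.
\end{proposition}
\begin{proof}
Let $\theta=\sum_{j\neq i}m_j$.
We can write $D_+=AP_+$ and $D_-=P_-B$, where $A$ is supported on $\theta>0$ and $B$ is supported on $\theta<0$.
Let $T=\E(b)\E(a)$, which equals $P_+\V(\delta)P_-$ by Proposition~\ref{prop:kronecker}.
Then Proposition~\ref{prop:dyons} gives
\begin{equation}\label{eq:three}
X=T^{-1}g=(T^{-1}AT)\cdot(P_-^{-1}YP_-)\cdot B.
\end{equation}
Since $\theta$ vanishes on $a$, $b$, and $N_0$, this is the factorisation \eqref{eq:hn} of $X$ with respect to~$\theta$.

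We claim that all three factors lie in $\mathcal{P}$.
The first and third are equal to $1$ in outer degree zero, since $\theta$ vanishes there.
By Lemma~\ref{lem:poly}, so is the second.
In any other outer degree, the sum of the components of the three factors is the component of $X$ minus a finite sum of products of components of smaller outer degree.
By Lemma~\ref{lem:poly} and induction, this sum has finitely many terms.
The three components have disjoint supports, which proves the claim.

Now consider the component of $Y$ in a single outer degree.
It is supported on $n+\mathbb{N}\delta$ for some $n\in C_0$.
The class $z=n-\frac12\pair{n}{a}\delta$ pairs trivially with $a$ and $b$, and the component is $x^z\phi$ for some $\phi\in K((\tau))$.
The corresponding component of $P_-^{-1}YP_-$ is $x^zP_-^{-1}\phi P_-$, which has finitely many terms by the claim.
Hence $\phi\in K[\tau+\tau^{-1}]$ by Lemma~\ref{lem:symmetric}.
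The result follows, since $s_i(z+k\delta/2)=z-k\delta/2$.
\end{proof}

\begin{corollary}\label{cor:weyl}
Let $n\in C_0\setminus\{0\}$.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item If $n\in\mathbb{N}\delta_i$, then $\att_L(n)$ is the coefficient of $x^n$ in $\log\V(\delta_i)$.
\item If $n\notin\mathbb{N}\delta_i$, then $\att_L(n)=\att_L(s_i(n))$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:att}\ref{op:central}, we have that $\Att(L)=\log\V(\delta_i)+\Att(Y)$.
As $Y$ is equal to $1$ in outer degree zero, this gives the first statement.

The reflection $s_i$ preserves both the form on $N_0$ and the outer degree.
It therefore acts by an automorphism on the ring of those series on $N_0$ which have non-negative outer degrees and finitely many terms in each.
The restrictions of $\theta_n$ and $\theta_{s_i(n)}$ to $N_0$ coincide, and depend only on the outer degree.
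Hence the factorisation \eqref{eq:hn} of $Y$ with respect to them can be computed in this ring by induction on outer degree.
Since $Y$ is fixed by $s_i$, so are its three factors, and so is the logarithm of the middle one.
Thus $\att_Y(n)=\att_Y(s_i(n))$, which gives the second statement.
\end{proof}

\section{Donaldson--Thomas invariants at weak coupling}\label{sect:main}

\subsection{The light series of an admissible series}

Corollary~\ref{cor:weyl} reduces the computation of $L$ to the antidominant classes, which we now treat.

\begin{lemma}\label{lem:antidominant}
Let $g$ be admissible with light series $L$.
If $n\in C_0\setminus\{0\}$ is antidominant, then $\att_L(n)=\att_g(n)$.
\end{lemma}
\begin{proof}
Let $\theta=\theta_n$.
We have that $\theta(\gamma_{i,k})=-\pair{n}{a_i}\geqslant0$ for all $i$ and $k$.
Let $D'_\pm$ be obtained from $D_\pm$ by keeping only the factors on which $\theta$ vanishes.
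Then $D_+=AD'_+$ and $D_-=D'_-B$, where $A$ is supported on $\theta>0$ and $B$ is supported on $\theta<0$.
Hence
\[
g=\bigl(AD'_+L^\theta_+(D'_+)^{-1}\bigr)\cdot\bigl(D'_+L^\theta_0D'_-\bigr)\cdot\bigl((D'_-)^{-1}L^\theta_-D'_-B\bigr),
\]
and so $g_0^\theta=D'_+L_0^\theta D'_-$.
We now apply Lemma~\ref{lem:att}\ref{op:add}.
The factors $\E(\pm\gamma_{i,k})$ contribute nothing, since the electric class $n$ is not a multiple of any $\gamma_{i,k}$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $g$ be an admissible series for $Q_{\g,M}$.
Then $g=D_+LD_-$, where $L$ is determined by
\begin{equation}\label{eq:general}
\Att(L)=\sum_{\alpha\in\Phi^+}\log\V(\delta_\alpha)+\sum_{\substack{n\in C_0\setminus\{0\}\\ \textup{antidominant}}}\att_g(n)\sum_{n'\in\mathsf{W}n}x^{n'}.
\end{equation}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:weyl} and Lemma~\ref{lem:antidominant} give three rules for the function $\att_L$, which vanishes outside $C_0\setminus\{0\}$.
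These rules determine it by induction on degree.
Indeed, if $n\in C_0$ is neither antidominant nor a multiple of some $\delta_j$, then $\pair{n}{a_i}>0$ for some $i$, and $s_i(n)$ has smaller degree than~$n$.

It remains to check that the coefficients on the right-hand side of \eqref{eq:general} obey the same rules.
The reflection rule holds by \eqref{eq:action}, since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.
For the other two, recall that the orbit of an antidominant class in $C_0$ lies in $C_0$.
On the other hand, the orbit of a positive multiple of $\delta_\alpha$ contains its negative.
Hence the two sums in \eqref{eq:general} are supported on disjoint sets of orbits.
It follows that only $\log\V(\delta_i)$ contributes at a multiple of $\delta_i$, and that the coefficient at an antidominant class $n$ is $\att_g(n)$.
\end{proof}

\subsection{Pure gauge theories}\label{sect:pure}

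\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The series in question are admissible, by Proposition~\ref{prop:cluster_adm} and Theorem~\ref{thm:qp}.
Since $M$ is empty, a non-zero class in $C_0$ is $\delta_\alpha$ for some non-zero $\alpha\in\sum_i\mathbb{N}\alpha_i$.
The invariant form on the root lattice is positive definite, so $(\alpha,\alpha_i)>0$ for some~$i$.
Hence no such class is antidominant, and the second sum in \eqref{eq:general} is empty.
By Lemma~\ref{lem:att}\ref{op:central}, we obtain that $L=\prod_{\alpha\in\Phi^+}\V(\delta_\alpha)$.
This is the semistable series for every weak coupling stability condition, by Proposition~\ref{prop:dyons}.
\end{proof}

\begin{remark}
Each coefficient in Theorem~\ref{thm:pure} requires non-degeneracy along only finitely many mutation sequences.
To see this, regard the coefficients $g_d$ of $g$ as indeterminates, so that admissibility is a system of polynomial equations in them.
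Our proof shows that $S_{\s}$ is the only solution over any field extension of~$K$.
Hence $g_d-(S_{\s})_d$ lies in the radical of the ideal which the equations generate, and so in the radical of an ideal generated by finitely many of them.
A generic polynomial potential of sufficiently large degree is non-degenerate along any given finite set of sequences \cite[Section~7]{dwz}.
Its DT series therefore agrees with the formula up to any prescribed order.
\end{remark}

\subsection{Gauge theories with matter}\label{sect:matter}

\begin{proof}[Proof of Theorem~\ref{thm:matter}]
We apply Theorem~\ref{thm:general} to $g=S_{\s}$.
The only electric classes with non-zero attractor invariant are the positive multiples of the $e_f$, and these are antidominant.
By \eqref{eq:action}, we therefore have that
\[
\Att(L)=\sum_{\alpha\in\Phi^+}\log\V(\delta_\alpha)+\sum_f\sum_{\mu\in\mathsf{W}\lambda_f}\log\E(e_f+\delta_{\lambda_f-\mu}).
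\]
The second sum is $\pi(\Att(S_{\widetilde M}))$.
The map $\pi$ preserves the forms, since each $\delta_i$ pairs trivially with $N_0$.
By Lemma~\ref{lem:att}\ref{op:central} and~\ref{op:push}, the series $\prod_{\alpha}\V(\delta_\alpha)\cdot\pi(S_{\widetilde M})$ has the same attractor invariants as $L$, and so is equal to~$L$.
\end{proof}

The factorisation in Theorem~\ref{thm:matter} is the one given by a central charge.
Indeed, define $Z\colon N\to\mathbb{C}$ by
\[
Z(a_i)=-1+\tfrac12\sqrt{-1},\qquad Z(b_i)=1+(d_i-\tfrac12)\sqrt{-1},\qquad Z(e_f)=\sqrt{-1}.
\]
Then $Z(\gamma_{i,k})=-1+(kd_i+\frac12)\sqrt{-1}$, and the electric classes lie on the imaginary axis.
Hence the factors of $D_+LD_-$ occur in order of decreasing phase.
We can thus read off the complete spectrum of a Lagrangian theory.

\begin{corollary}\label{cor:reps}
Let $R$ be a finite-dimensional representation of a semisimple Lie algebra~$\g$.
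Let $M$ have no arrows, and let it have $\dim R_\lambda$ vertices of weight $\lambda$ for each dominant weight $\lambda$.
Then the non-zero refined invariants of the cluster DT series of $Q_{\g,M}$ with respect to $Z$ are as follows.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item $\Omega(a_i+k\delta_i)=\Omega(b_i+k\delta_i)=1$ for $i\in I$ and $k\geqslant0$.
\item $\Omega(\delta_\alpha)=q^{1/2}+q^{-1/2}$ for $\alpha\in\Phi^+$.
\item $\Omega(e_f+\delta_{\lambda_f-\mu})=1$ for each vertex $f$ of $M$ and each $\mu\in\mathsf{W}\lambda_f$.
\end{enumerate}
For every weight $\mu$, there are exactly $\dim R_\mu$ electric hypermultiplets of weight $-\mu$.
\end{corollary}
\begin{proof}
Since $\widetilde M$ has no arrows, $S_{\widetilde M}$ is the product of the series $\E$ of its vertices.
The list then follows from Theorem~\ref{thm:matter}.
The last statement holds because $\dim R_\mu$ is constant on Weyl group orbits.
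\end{proof}

\begin{remark}
The second sum in \eqref{eq:general} does depend on the potential.
For the Markov quiver, the class $e_f+\delta$ has weight zero, and its invariant for the cluster DT series is $0$.
For the sum of two arrow-disjoint three-cycles as potential, Kidwai and Williams show that this invariant is $2$ \cite[Proposition~7.4]{kw}.
\end{remark}

\subsection{Quantum dilogarithm identities}

Suppose that $\s$ has a left green sequence which ends at the seed $-\s$.
Since $C(\s)\cap C(-\s)=\{0\}$, Proposition~\ref{prop:cluster_adm} gives that $S_{\s}=\E(c_1)\cdots\E(c_r)$.
We therefore obtain the following generalisation of Proposition~\ref{prop:kronecker}.

\begin{corollary}
If $c_1,\dots,c_r$ are the vectors of such a sequence for $Q_{\g,M}$, then
\[
\E(c_1)\cdots\E(c_r)=D_+\cdot\prod_{\alpha\in\Phi^+}\V(\delta_\alpha)\cdot\pi\bigl(S_{\widetilde M}\bigr)\cdot D_-.
\]
\end{corollary}

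For example, for $\g=\mathfrak{sl}_3$ with no matter, this is the identity
\[
\E(b_1)\E(b_2)\E(a_1+b_2)\E(a_2+b_1)\E(a_1)\E(a_2)=D_+\V(\delta_1)\V(\delta_2)\V(\delta_1+\delta_2)D_-.
\]
For $\g=\mathfrak{sl}_2$ with one matter vertex of weight $1$, it is the identity
\[
\E(b)\E(b+e_f)\E(a)\E(e_f)=D_+\V(\delta)\E(e_f)\E(e_f+\delta)D_-.
\]
For the quiver $X_7$, there is no finite left-hand side, but the right-hand side still gives the cluster DT series in closed form, as shown in Table~\ref{table}.

\end{document}
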